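\documentclass[12pt]{amsart}

\usepackage{latexsym,amssymb}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title[Semiheaps and Morita equivalence]{Semiheaps, involutions and Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson identified generalized heaps with the equivalence bimodules between inverse semigroups, and so showed that they determine the Morita equivalence of such semigroups.
We extend this to all semigroups with involution and local units: every Morita equivalent pair is connected by two semiheaps, which can be taken to be idempotent for regular $*$-semigroups.
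The number two is best possible.
In a variety of regular $*$-semigroups, one semiheap always suffices if and only if the idempotents of every local submonoid form a regular band.
Every other variety contains two finite Morita equivalent semigroups that no semiheap links, whatever involutions they are given.
\end{abstract}

\maketitle

\section{Introduction}

Partial bijections from one space to another cannot in general be composed, but any three of them can be combined as $xy^{-1}z$.
Wagner built an algebraic theory on this operation; an account with translations may be found in \cite{HL}.
He studied sets with a ternary operation subject to some of the following laws.
\begin{description}
\item[{\rm (A1)}] $\{xxx\}=x$.
\item[{\rm (A2)}] $\{\{x_1x_2x_3\}x_4x_5\}=\{x_1\{x_4x_3x_2\}x_5\}=\{x_1x_2\{x_3x_4x_5\}\}$.
\item[{\rm (A3)}] $\{xx\{yyz\}\}=\{yy\{xxz\}\}$.
\item[{\rm (A4)}] $\{\{zxx\}yy\}=\{\{zyy\}xx\}$.
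\end{description}
A {\em semiheap} satisfies (A2), an {\em idempotent semiheap} satisfies (A1) and (A2), and a {\em generalized heap} satisfies all four.

Lawson \cite{L1} proved that generalized heaps correspond bijectively to Steinberg's equivalence bimodules \cite{S}.
Together with \cite{FLS}, this shows that two inverse semigroups are Morita equivalent exactly when they are the two semigroups attached to one generalized heap.
Uchimura \cite{U} has since characterized Morita equivalence as equivalence in a bicategory of inverse correspondences.
All of this work concerns inverse semigroups.
Our aim is to find out how far beyond them the ternary description of Morita equivalence extends.

A {\em $*$-semigroup} is a semigroup with an involution, and it is a {\em regular $*$-semigroup} if $ss^*s=s$ for all $s$ \cite{NS}.
A semigroup has {\em local units} if for each $s$ there are idempotents $e,f$ with $es=s=sf$.
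Every semiheap $X$ gives rise to two $*$-semigroups $XX^*$ and $X^*X$.
We say that $X$ {\em links} $S$ to $T$ if these are $*$-isomorphic to $S$ and $T$ respectively.
We prove three things.

First, the bijection of \cite{L1} extends to all semiheaps.
The idempotent ones correspond to the equivalence bimodules between regular $*$-semigroups (Theorem~\ref{bijection}).

Second, {\em two semiheaps always suffice} (Theorem~\ref{two}).
Two $*$-semigroups $S$ and $T$ with local units are Morita equivalent if and only if there is a semigroup $U$ with local units and two involutions such that a semiheap links $S$ to $U$ with the first involution, and a semiheap links $U$ with the second involution to $T$.
For regular $*$-semigroups both semiheaps can be chosen idempotent.

Third, {\em we determine the varieties in which one semiheap suffices} (Theorems~\ref{one} and~\ref{main}).
Following Yamada \cite{Y}, a regular semigroup is {\em quasi-inverse} if its idempotents form a band satisfying $efege=efge$, that is, a regular band.
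It is {\em locally quasi-inverse} if each local submonoid $eSe$ is quasi-inverse.
This class includes all locally inverse semigroups.
Morita equivalent locally quasi-inverse regular $*$-semigroups are always linked by an idempotent semiheap.
In any variety or pseudovariety containing some other regular $*$-semigroup the statement fails, even for finite members, and even if we allow arbitrary semiheaps and arbitrary changes of involution.

The first result is the easy one.
It uses the pairs of multiplication operators familiar from associative triple systems \cite{Lo}, and it is close to Wagner's embedding of semiheaps in $*$-semigroups, for which see \cite{HL,HS}.
Proposition~\ref{toC} adapts an argument of Steinberg \cite{S}.
The semigroup $U$ is an equivariant version of the consolidations used by Lawson \cite{L2}, following McAlister.
We take friendly projections from \cite{EA1}, and Lemma~\ref{nonorthodox} uses Rees matrix semigroups of the kind studied in \cite{JV}.
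Involutions on particular regular $*$-monoids are classified in \cite{EA2}.
Semigroups and semiheaps are non-empty, and our reference for Green's relations and bands is \cite{H}.

\section{From contexts to semiheaps, and back}

We begin with the correspondence itself.
A {\em projection} is an idempotent fixed by the involution.
The following facts about regular $*$-semigroups will be used freely \cite{NS,EA1}.
The projections are the elements $ss^*$, and $ss^*$ is the only projection in the $\mathcal R$-class of $s$.
The idempotents are exactly the products of two projections, since $e=(ee^*)(e^*e)$ and $pq=pq(pq)^*pq=(pq)^2$.
In particular, the semigroup is inverse exactly when its projections commute.

Let $S$ and $T$ be $*$-semigroups.
A {\em context} from $S$ to $T$ is a set $X$ with commuting actions of $S$ on the left and $T$ on the right, and surjections
$\langle-,-\rangle\colon X\times X\to S$ and $[-,-]\colon X\times X\to T$ such that
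\begin{gather*}
\langle sx,y\rangle=s\langle x,y\rangle,\quad \langle y,x\rangle=\langle x,y\rangle^*,\quad
[x,yt]=[x,y]t,\quad [y,x]=[x,y]^*,\\
\langle x,y\rangle z=x[y,z].
\end{gather*}
It is an {\em equivalence bimodule} if also $\langle x,x\rangle x=x$, or equivalently $x[x,x]=x$.
For inverse semigroups this is Steinberg's definition.
A context is {\em faithful} if each $s\in S$ is determined by the actions of $s$ and $s^*$ on $X$, and likewise for $T$.

\begin{lemma}\label{rules}
The following hold in every context, as do their duals.
\begin{enumerate}
\item $\langle x,sy\rangle=\langle x,y\rangle s^*$ and $\langle x,y\rangle\langle z,w\rangle=\langle x[y,z],w\rangle$.
\item $\langle xt,y\rangle=\langle x,yt^*\rangle$.
\item If $S$ and $T$ have local units then the context is faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from the axioms.

(2) Write $t=[u,v]$. Both sides equal $\langle x,u\rangle\langle v,y\rangle$.

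(3) Suppose that $s,s'$ act equally and that $s^*,s'^*$ act equally.
Since $\langle-,-\rangle$ is onto, $su=s'u$ and $us=us'$ for all $u\in S$.
Choose $e,f$ with $es=s$ and $s'f=s'$.
Then $s=es'=es'f=esf=sf=s'f=s'$.
\end{proof}

\begin{theorem}\label{bijection}
The rule $\{xyz\}=\langle x,y\rangle z$ gives a bijection, up to isomorphism, between faithful contexts and semiheaps.
It restricts to a bijection between equivalence bimodules and idempotent semiheaps.
In an equivalence bimodule, $S$ and $T$ are regular $*$-semigroups; $S$ is inverse if and only if {\rm (A3)} holds, and $T$ is inverse if and only if {\rm (A4)} holds.
\end{theorem}
\begin{proof}
In a context, all three terms of (A2) equal $\langle x_1,x_2\rangle\langle x_3,x_4\rangle x_5$.

Conversely, let $X$ be a semiheap and put $\lambda_{x,y}(z)=\{xyz\}$.
Pairs of self-maps of $X$ form a $*$-semigroup under $(f,g)(f',g')=(ff',g'g)$ and $(f,g)^*=(g,f)$.
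Define $\langle x,y\rangle=(\lambda_{x,y},\lambda_{y,x})$.
By (A2),
$$\lambda_{x,y}\lambda_{u,v}=\lambda_{\{xyu\},v},\qquad \lambda_{v,u}\lambda_{y,x}=\lambda_{v,\{xyu\}}.$$
Hence $\langle x,y\rangle\langle u,v\rangle=\langle\{xyu\},v\rangle$.
The pairs $\langle x,y\rangle$ therefore form a $*$-semigroup $XX^*$, which acts on $X$ through first components.
Dually, the maps $x\mapsto\{xyz\}$ give elements $[y,z]$ forming a $*$-semigroup $X^*X$ that acts on the right.
The actions commute by (A2), and $\langle x,y\rangle z=\{xyz\}=x[y,z]$.
This is a faithful context whose semiheap is $X$.

If we start from a context, sending $s$ to the pair of actions of $s$ and $s^*$ defines a surjective $*$-homomorphism $S\to XX^*$ which respects the action and the bracket.
The same is true for $T$, and faithfulness says that both maps are injective.
This proves the first assertion.

The condition $\langle x,x\rangle x=x$ is (A1).
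Assume it, so that each $\langle x,x\rangle$ is a projection.
Let $s=\langle x,y\rangle$ and $z=sy$.
Then $\langle z,y\rangle=s\langle y,y\rangle=\langle x,\langle y,y\rangle y\rangle=s$, and so $\langle z,z\rangle=ss^*$.
It follows that $ss^*s=\langle\langle z,z\rangle z,y\rangle=s$.
Thus $S$ is a regular $*$-semigroup whose projections are exactly the elements $\langle z,z\rangle$, and dually for $T$.
Faithfulness is now automatic by Lemma~\ref{rules}(3).
Finally, (A3) says that $pq$ and $qp=(pq)^*$ act equally for all projections $p,q$ of $S$.
By faithfulness this means that $pq=qp$.
The argument for (A4) is dual.
\end{proof}

The main theorem of \cite{L1} is the case in which (A1)--(A4) all hold.

\section{From contexts to Cauchy completions, and back}

The {\em Cauchy completion} $\CC(S)$ has the idempotents of $S$ as objects, and an arrow $(e,s,f)\colon f\to e$ for each $s\in eSf$.
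We often identify an arrow with its middle term.
Idempotents split in $\CC(S)$, and there is an arrow between any two objects.
If $uv$ and $vu$ are both idempotent then they are isomorphic objects.
We use the following result \cite[Theorem~1.1]{L2}:
{\em semigroups with local units are Morita equivalent if and only if their Cauchy completions are equivalent.}

An {\em involution} on a category is a contravariant endofunctor whose square is the identity.
It is {\em regular} if it fixes every object and $ff^*f=f$ for every arrow $f$.
A {\em $*$-equivalence} is a full, faithful and essentially surjective functor commuting with the involutions.
An involution on $S$ induces one on $\CC(S)$.
If $S$ is a regular $*$-semigroup, the full subcategory $\PP(S)$ on the projections has a regular involution.
It is equivalent to $\CC(S)$ because $e\cong ee^*$.

\begin{proposition}\label{toC}
A context from $S$ to $T$ yields an equivalence $\CC(T)\to\CC(S)$.
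An equivalence bimodule yields a $*$-equivalence $\PP(T)\to\PP(S)$.
\end{proposition}
\begin{proof}
For each idempotent $f\in T$ choose $x_f,y_f$ with $[x_f,y_f]=f$.
Replacing them by $x_ff^*$ and $y_ff$, we may assume that $x_f=x_ff^*$ and $y_f=y_ff$.
Put
$$F(f)=\langle y_f,x_f\rangle,\qquad F(f,t,f')=\langle y_ft,x_{f'}\rangle.$$
By Lemma~\ref{rules}, $F$ is a functor, and on $fTf'$ it has the inverse $s\mapsto[x_f,sy_{f'}]$.
Let $e=\langle y,x\rangle$ be an idempotent of $S$; we may assume that $ey=y$.
Then $f=[x,y]$ is idempotent and $yf=y$.
The elements $u=\langle y,x_f\rangle$ and $v=\langle y_f,x\rangle$ satisfy $uv=e$ and $vu=F(f)$.
So $F$ is an equivalence.

In an equivalence bimodule we can choose $x_f=y_f$ whenever $f$ is a projection.
The restriction of $F$ to $\PP(T)$ then commutes with the involutions by Lemma~\ref{rules}(2).
\end{proof}

For the converse we use a tensor product.

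\begin{proposition}\label{fromC}
Let $S$ and $T$ be $*$-semigroups with local units, let $\DD$ be a small category with involution, and let $F\colon\DD\to\CC(S)$ and $G\colon\DD\to\CC(T)$ be $*$-equivalences.
Then a semiheap links $S$ to $T$.
It is idempotent if the involutions on $S$, $T$ and $\DD$ are regular.
\end{proposition}
\begin{proof}
Take the triples $(s,a,t)$ with $a$ an object of $\DD$, $s\in SF(a)$ and $t\in G(a)T$.
Let $X$ be their quotient by the equivalence relation generated by
$$(sF(k),b,t)\sim(s,a,G(k)t)\qquad(k\colon b\to a,\ s\in SF(a),\ t\in G(b)T).$$
The semigroups $S$ and $T$ act on the outer coordinates.
Given $x=(s,a,t)$ and $x'=(s',a',t')$, there are unique arrows $d\colon a'^*\to a$ and $d'\colon a'\to a^*$ with $G(d)=tt'^*$ and $F(d')=s^*s'$.
Define
$$\langle x,x'\rangle=sF(d)s'^*,\qquad [x,x']=t^*G(d')t'.$$
Interchanging $x$ and $x'$ replaces these elements by their images under $*$.
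By functoriality, $\sim$ does not affect the first bracket in its first variable, or the second bracket in its second variable.
So both are well-defined, and the first four axioms for a context hold.

For the fifth, let $x_i=(s_i,a_i,t_i)$, $G(d)=t_1t_2^*$ and $F(d')=s_2^*s_3$. Then
$$\langle x_1,x_2\rangle x_3=(s_1F(dd'),a_3,t_3)\sim(s_1,a_1,G(dd')t_3)=x_1[x_2,x_3].$$

Let $s=se$ with $e$ idempotent.
Choose an isomorphism $u\colon F(a)\to e$ with inverse $v$.
Then $\langle(su,a,G(a)),(v^*,a^*,G(a^*))\rangle=s$.
Thus $\langle-,-\rangle$ is onto, and dually so is $[-,-]$.
We have a context, so Lemma~\ref{rules}(3) and Theorem~\ref{bijection} give the first assertion.

In the regular case, let $x=(s,a,t)$ and choose an isomorphism $w\colon t^*t\to G(b)$.
Its domain and codomain are projections and $ww^*w=w$, so its inverse is $w^*$.
Write $tw^*=G(k)$ and $s_1=sF(k)$.
Then $t=G(k)w$, so $x=(s_1,b,w)$ in $X$.
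Hence $\langle x,x\rangle=s_1s_1^*$ and $\langle x,x\rangle x=x$.
\end{proof}

The two propositions give a criterion for an individual pair of semigroups.

\begin{theorem}
Two regular $*$-semigroups $S$ and $T$ are linked by an idempotent semiheap if and only if there is a $*$-equivalence $\PP(T)\to\PP(S)$.
\end{theorem}

\section{From Morita equivalences to pairs of semiheaps}

A Morita equivalence need not respect the involutions.
Our first step is to place both involutions on one category, and our second is to place them on one semigroup.

Let $\Delta=\langle\sigma,\tau\mid\sigma^2=\tau^2=1\rangle$ be the infinite dihedral group, and let $\Delta_0$ and $\Delta_1$ be its sets of elements of even and odd length.
A pair of involutions on a category amounts to an action of $\Delta$ in which the odd elements act contravariantly.

\begin{lemma}\label{common}
Let $S$ and $T$ be Morita equivalent $*$-semigroups with local units.
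There is a small category $\DD$ with involutions $\sigma,\tau$ and $*$-equivalences
$$F\colon(\DD,\sigma)\to\CC(S),\qquad G\colon(\DD,\tau)\to\CC(T).$$
If $S$ and $T$ are regular $*$-semigroups then $\sigma$ and $\tau$ can be chosen regular.
\end{lemma}
\begin{proof}
In the regular case, take $\DD=\PP(T)$ with $\tau=*$ and $G$ the inclusion.
Choose an equivalence $F\colon\PP(T)\to\PP(S)$ and define $\sigma$ by $F(\sigma f)=F(f)^*$.

In general, choose an equivalence $H\colon\CC(T)\to\CC(S)$.
Let $\KK$ be the category whose objects are the triples $(e,f,\gamma)$ with $\gamma\colon H(f)\to e$ an isomorphism, and whose arrows are the pairs of arrows commuting with these isomorphisms.
The projections $\pi_S\colon\KK\to\CC(S)$ and $\pi_T\colon\KK\to\CC(T)$ are full, faithful and surjective on objects.

An object of $\DD$ is a family $(x_g)_{g\in\Delta}$ of objects of $\KK$ such that
$$\pi_S(x_{g\sigma})=\pi_S(x_g)^*,\qquad \pi_T(x_{g\tau})=\pi_T(x_g)^*\qquad(g\in\Delta).$$
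An arrow $x\to y$ is a family $(k_g)$ of arrows of $\KK$ satisfying the same equations, where $k_g\colon x_g\to y_g$ for even $g$ and $k_g\colon y_g\to x_g$ for odd $g$.
Composition is componentwise.

The Cayley graph of $\Delta$ with respect to $\sigma,\tau$ is a line.
Working outwards from $1$, we see that every object of $\KK$ extends to an object of $\DD$, and that every arrow $x_1\to y_1$ extends uniquely to an arrow $x\to y$.
Hence $F(x)=\pi_S(x_1)$ and $G(x)=\pi_T(x_1)$ define equivalences.
Let $\Delta$ act on objects and arrows by $(\rho x)_g=x_{\rho^{-1}g}$.
Odd elements act contravariantly, $F(\sigma x)=\pi_S(x_\sigma)=F(x)^*$, and likewise $G(\tau x)=G(x)^*$.
\end{proof}

\begin{proposition}\label{U}
Let $\DD$ be as in Lemma~\ref{common}.
There is a semigroup $U$ with local units and involutions $\sigma,\tau$ such that, for $\rho=\sigma,\tau$, there is a $*$-equivalence $(\DD,\rho)\to\CC(U,\rho)$.
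If $\rho$ is regular on $\DD$ then $(U,\rho)$ is a regular $*$-semigroup.
\end{proposition}
\begin{proof}
For each odd $\rho$ and each object $a$ there is an arrow $\rho a\to a$ fixed by $\rho$.
For $\rho=\sigma$, lift the arrow $(e,ee^*,e^*)$, where $e=F(a)$.
The case of $\tau$ is similar, and every odd element is conjugate to $\sigma$ or $\tau$ by an even one.

Consider the quadruples $\xi=(h,a;g,b)$, where $h\in\Delta_1$, $g\in\Delta_0$ and $a,b$ are objects.
Let $\rho\xi=(\rho h,\rho a;\rho g,\rho b)$ for even $\rho$, and $\rho\xi=(\rho g,\rho b;\rho h,\rho a)$ for odd $\rho$.
We claim that there are arrows $P(\xi)\colon b\to a$ such that
$$P(\rho\xi)=\rho P(\xi),\qquad P(\xi)=1_a\ \text{ if }a=b.$$
The quadruples with $a=b$ form an invariant set, on which the prescribed choice is equivariant.
In each remaining orbit it is enough to choose $P(\xi)$, for one $\xi$, fixed by the stabilizer of $\xi$.
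The only non-identity element that can fix $\xi$ is the odd element $\rho=hg^{-1}$, and it does so only if $b=\rho a$.
The first paragraph then supplies the arrow, and the claim follows.

Let $U$ consist of the triples $(g,f,h)$ with $g\in\Delta_0$, $h\in\Delta_1$ and $f$ an arrow of $\DD$.
Define an associative product by
$$(g,f,h)(g',f',h')=(g,\,fP(h,a;g',b)f',\,h'),$$
where $a$ is the domain of $f$ and $b$ is the codomain of $f'$.
The idempotents $(g,1_a,h)$ provide local units.
For odd $\rho$, equivariance of $P$ shows that $\rho(g,f,h)=(\rho h,\rho f,\rho g)$ is an involution on $U$.
If $\rho$ is regular on $\DD$, the sandwich entries occurring in $x\,\rho(x)\,x$ are identities, and so this product is $x$.

The assignment $a\mapsto(1,1_a,\rho)$, $f\mapsto(1,f,\rho)$ is a full and faithful functor $\DD\to\CC(U)$ commuting with $\rho$.
Let $x=(g,f,h)$ be idempotent, with $f\colon b\to a$, and put $P=P(h,b;g,a)$.
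Then $fPf=f$, and the idempotent $fP$ splits as $mr$ with $rm=1_c$.
The elements $u=(g,m,\rho)$ and $v=(1,rf,h)$ satisfy $uv=x$ and $vu=(1,1_c,\rho)$.
So the functor is essentially surjective.
\end{proof}

\begin{theorem}\label{two}
Let $S$ and $T$ be $*$-semigroups with local units.
They are Morita equivalent if and only if there are a semigroup $U$ with local units, involutions $\sigma,\tau$ on $U$, and semiheaps $X,Y$ such that $X$ links $S$ to $(U,\sigma)$ and $Y$ links $(U,\tau)$ to $T$.
If $S$ and $T$ are regular $*$-semigroups then $X$ and $Y$ can be chosen idempotent.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{toC}.
For necessity, take $\DD$ and $U$ from Lemma~\ref{common} and Proposition~\ref{U}.
Then apply Proposition~\ref{fromC} once to $(\DD,\sigma)$ and once to $(\DD,\tau)$.
\end{proof}

\section{From two semiheaps to one}

The intermediate semigroup can be dispensed with if the two involutions on $\DD$ are isomorphic.
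We show that this happens in the locally quasi-inverse case.

\begin{lemma}\label{qi}
For a regular $*$-semigroup with set of idempotents $E$, the following are equivalent.
\begin{enumerate}
\item The semigroup is quasi-inverse.
\item $pqprp=pqrp$ for all projections $p,q,r$.
\item $E$ is a band, and $er\gR ee^*r$ for all $e\in E$ and all projections $r$.
\item $E$ is a band on which $\mathcal R$ is a congruence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). We have $(pqr)^2=p(qrpq)r=p(qrqpq)r=pqr(pqr)^*pqr=pqr$.
So a product of three projections is a product of two, and $E$ is a band.
For $e=pq$ we have $ee^*=pqp$, and
$$(pqpr)(pqpr)^*=(pqprp)qp=p(qrpq)p=pqrqpqp=(pqr)(pqr)^*.$$

(3)$\Rightarrow$(4). The relation $\mathcal R$ is always a left congruence.
Hence $ef\gR eff^*\gR ee^*ff^*$, and the last term depends only on $f$ and the $\mathcal R$-class of $e$.

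(4)$\Rightarrow$(1). Applying $*$, we see that $\mathcal L$ is a congruence too.
Since $efe\gR ef$ and $ege\mathrel{\mathcal L}ge$, the idempotents $efege$ and $efge$ are $\mathcal H$-related, and so equal.
\end{proof}

Every local submonoid is isomorphic to one of the form $uSu$ with $u=ww^*$, and the projections of $uSu$ are the elements $uxx^*u$.
Substituting three such terms in (2) gives a single identity which defines the locally quasi-inverse regular $*$-semigroups.
They therefore form a variety.

\begin{proposition}\label{unique}
Let $\DD$ be a category in which idempotents split and all endomorphism monoids are quasi-inverse.
For any two regular involutions $*$ and $\dagger$ on $\DD$ there is an automorphism $\Phi$ of $\DD$ with $\Phi(f^*)=\Phi(f)^\dagger$.
\end{proposition}
\begin{proof}
Call an arrow a {\em section} if it has a left inverse.
If $m$ is a section, then cancelling $m$ in $mm^*m=m$ gives $m^*m=1$, and similarly $m^\dagger m=1$.
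Given $f$, split $ff^*$ as $mr$ with $rm=1$.
Then $f=m(rf)$, and $rf$ has the right inverse $f^*m$.
So every arrow has the form $mn^*$ with $m,n$ sections.
Let $\Phi$ fix the objects, and put
$$\Phi(mn^*)=mn^\dagger.$$

Suppose that $mn^*=m'n'^*$, and put $w=m'^*m=n'^*n$.
Then $m=m'w$, $n=n'w$ and $m'=mw^*$.
Thus $ww^*=1$, whence $ww^\dagger=1$ and $mn^\dagger=m'n'^\dagger$.
So $\Phi$ is well-defined.
Interchanging the involutions gives its inverse.
Clearly $\Phi$ fixes identities and $\Phi(f^*)=\Phi(f)^\dagger$.

Since composites of sections are sections, functoriality reduces to the following implication for sections $m,n,u,v$:
$$n^*m=uv^*\quad\Longrightarrow\quad n^\dagger m=uv^\dagger.$$
Put $k=nu$ and $l=mv$.
We work in the band of idempotents at the common codomain of $m$ and $n$, where $\mathcal R$ is a congruence by Lemma~\ref{qi}.
Let
$$e=nn^*,\quad f=mm^*,\quad e'=nn^\dagger,\quad f'=mm^\dagger.$$
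Then $e\gR e'$ and $f\gR f'$.
The element $ef=kl^*$ is idempotent, so $l^*k=1$ and $k^*l=1$.
Now $e'f'\gR ef\gR kk^\dagger$.
Each $\mathcal R$-class contains just one $\dagger$-projection, so $e'f'e'=kk^\dagger$.
In the same way $f'e'f'=ll^\dagger$.
Therefore
$$e'f'=(e'f'e')(f'e'f')=k(k^\dagger l)l^\dagger.$$
The idempotent $g=kk^\dagger ll^*$ is $\mathcal R$-related to $kk^*ll^*=kl^*$, so $gkl^*=kl^*$.
But $gkl^*=g$, because $l^*k=1$.
Hence $k(k^\dagger l)l^*=kl^*$, and $k^\dagger l=1$.
We conclude that $n(n^\dagger m)m^\dagger=kl^\dagger=n(uv^\dagger)m^\dagger$.
Cancelling $n$ and $m^\dagger$ proves the implication.
\end{proof}

\begin{theorem}\label{one}
Let $S$ and $T$ be regular $*$-semigroups, one of which is locally quasi-inverse.
They are Morita equivalent if and only if an idempotent semiheap links them.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{toC}.
For the other, take $\DD$, $F$ and $G$ from Lemma~\ref{common}, with $\sigma$ and $\tau$ regular.
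The endomorphism monoids of $\DD$ are isomorphic to local submonoids of both $S$ and $T$.
So Proposition~\ref{unique} gives a $*$-equivalence $\Phi\colon(\DD,\sigma)\to(\DD,\tau)$.
Apply Proposition~\ref{fromC} to $F$ and $G\Phi$.
\end{proof}

\section{When one semiheap is not enough}

We now prove that Theorem~\ref{one} is sharp.
Call a class of regular $*$-semigroups {\em closed} if it is closed under $*$-subsemigroups, $*$-homomorphic images and finite direct products.
Varieties and pseudovarieties are closed.
Until Theorem~\ref{main}, we fix a closed class $\V$ and a monoid $M\in\V$ that is not quasi-inverse.

We write $B^1$ and $B^0$ for $B$ with a new identity or a new zero adjoined.
Let $\Sq(I)$ be the band $I\times I$ with $(i,j)(k,l)=(i,l)$ and $(i,j)^*=(j,i)$, and let $\Sq(2)=\Sq(\{0,1\})$.
Projections $p,q$ are {\em friendly} if $pqp=p$ and $qpq=q$.
For any projections $p,q$, the projections $pqp$ and $qpq$ are friendly and their product is $pq$.

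\begin{lemma}\label{squares}
The class $\V$ contains the semilattice $\{0,1\}$ and $\Sq(I)^1$ for every non-empty finite set $I$.
It contains $N^1$ for every $*$-subsemigroup $N$ of $M$, and it contains $B^0$ whenever it contains $B$.
\end{lemma}
\begin{proof}
Choose projections $p,q\in M$ that do not commute.
Then $p_0=pqp$ and $p_1=qpq$ are friendly and distinct, so $(i,j)\mapsto p_ip_j$ embeds $\Sq(2)$ in $M$.
The image has no identity element, so it does not contain $1$.
Thus $\Sq(2)^1\in\V$, and $\{1,p_0\}$ is a two-element semilattice.
The maps $I\to\{0,1\}$ embed $\Sq(I)^1$ in a finite power of $\Sq(2)^1$.
Finally, $N^1$ embeds in $M\times\{0,1\}$, and $B^0$ is an image of $B\times\{0,1\}$.
\end{proof}

By a pair of {\em twins} we mean two finite regular $*$-monoids of the form $B^1$, generated by their idempotents, which are isomorphic as monoids but not as $*$-monoids.
The next two lemmas show that $\V$ contains twins.

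\begin{lemma}\label{nonorthodox}
If the idempotents of $M$ do not form a band, then $\V$ contains twins.
\end{lemma}
\begin{proof}
(i) {\em There are projections $p,q,r$, with $q$ friendly to both $p$ and $r$, such that $z=qprq\neq q$.}

Suppose not.
Whenever $q$ is friendly to $p$ and $r$, we then have $pqr=p(qprq)r=pr$.
Hence $prp=pqrqp=p$, and similarly $rpr=r$, so $p$ and $r$ are friendly.
Now let $p,q,r$ be arbitrary projections, and put
\begin{gather*}
p'=qpq,\qquad r'=qrq,\qquad c_2=p'r'p',\qquad c_3=r'p'r',\\
c_1=pc_2p,\qquad c_4=rc_3r.
\end{gather*}
Since $c_2pc_2=c_2$ and $c_3rc_3=c_3$, consecutive $c_i$ are friendly, and $c_1c_2c_3c_4=pp'r'r=pqr$.
It follows that $pqr=c_1c_4$ is idempotent.
As in Lemma~\ref{qi}, the idempotents then form a band, which is a contradiction.

\smallskip
(ii) {\em Let $H$ be the submonoid of $qMq$ generated by $z$ and $z^*$.
There is a $*$-homomorphism from $H$ onto a non-trivial finite cyclic group, or onto the semilattice $\{0,1\}$, taking $z$ to a generator $g\neq1$. We call this image $G$.}

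If $zz^*=z^*z=q$, then $H$ is a non-trivial cyclic group.
If exactly one of these products is $q$, then $H$ is bicyclic \cite[Lemma~1.31]{CP} and maps onto $\mathbb Z$.
If neither is, then no non-empty word in $z,z^*$ equals $q$, because $yw=q$ implies $yy^*=yy^*yw=q$.
In this case we send all non-empty words to $g=0$.

\smallskip
(iii) Let $\Gamma$ be a directed graph on a finite set $I$, with at least one arc and without loops or $2$-cycles.
Put $P_{ij}=g$ and $P_{ji}=g^*$ for each arc $i\to j$, and let all other entries be $1$.
Give $I\times G\times I$ the operations
$$(i,h,j)(k,h',l)=(i,hP_{jk}h',l),\qquad (i,h,j)^*=(j,h^*,i),$$
and adjoin an identity to obtain $A(\Gamma)$.
{\em We claim that $A(\Gamma)\in\V$.}

Suppose first that there is just one arc $a\to b$.
Put $u_a=pq$, $u_b=rq$, and $u_i=q$ otherwise.
Then $u_a^*u_b=z$ and $u_b^*u_a=z^*$, and all other products $u_i^*u_j$ equal $q$.
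Perform the above construction over $H$ with the matrix $(u_i^*u_j)$.
The resulting $*$-monoid embeds in $M\times\Sq(I)^1$ by
$$(i,h,j)\mapsto(u_ihu_j^*,(i,j)),\qquad 1\mapsto(1,1),$$
and it maps onto $A(\Gamma)$ by (ii).

If there are $n$ arcs, take the product of the $n$ monoids belonging to the individual arcs.
It has a $*$-submonoid $(I\times G^n\times I)^1$, in which all the factors have the same outer indices.
Since $G$ is commutative, multiplication $G^n\to G$ maps this submonoid onto $A(\Gamma)$.

\smallskip
(iv) Let $I=\{1,2,3\}\times\mathbb Z_2$ and $\phi(a,\epsilon)=(a,\epsilon+1)$.
For all $a<b$ and all $\epsilon$, give $\Gamma$ the arc $(a,\epsilon)\to(b,\epsilon)$, and give $\Gamma'$ the arc $(a,\epsilon)\to(b,\epsilon+1)$.
Their matrices satisfy $P'_{\phi j,k}=P_{jk}$.
So $(i,h,j)\mapsto(i,h,\phi j)$ defines a monoid isomorphism $A(\Gamma)\to A(\Gamma')$.

Put $e_i=(i,1,i)$.
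As $\Gamma$ has two components, each $(i,1,j)$ in $A(\Gamma)$ is a product of at most three of the $e_k$.
Also $(i,g,j)=e_ie_j$ for an arc $i\to j$.
Thus the monoids are generated by idempotents.

In both monoids the $e_i$ are the maximal projections other than $1$, and
$$e_ie_je_ke_i=(i,P_{ij}P_{jk}P_{ki},i).$$
Three distinct vertices of $\Gamma$ span either a single arc or a transitive triangle.
The middle entry is then $g$ or $g^*$, so the product is never $e_i$.
In $\Gamma'$ the three vertices $(a,0)$ span no arc, and the product is $e_i$.
Hence the monoids are not $*$-isomorphic.
\end{proof}

The other case needs one more construction.
If a $*$-band $B$ acts on the left of a set $K$, let $B[K]$ be the disjoint union of $B$ and $\Sq(K)$, with
$$b(k,l)=(bk,l),\qquad (k,l)b=(k,b^*l).$$
This is again a $*$-band.
Here a {\em $*$-band} means a regular $*$-semigroup that is a band.

\begin{lemma}\label{orthodox}
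If the idempotents of $M$ form a band, then $\V$ contains twins.
\end{lemma}
\begin{proof}
(i) {\em Let $W=\Sq(2)[\{0,1,\infty\}]$, where $(i,j)$ fixes $0$ and $1$ and sends $\infty$ to $j$. Then $W^1\in\V$.}

By Lemma~\ref{qi}(3) there are an idempotent $e$ and a projection $r$ such that $er$ and $ee^*r$ are not $\mathcal R$-related.
The projections $p_0=ee^*$ and $p_1=e^*e$ are friendly, and
\begin{equation}\label{notR}
(p_0r,\;p_0p_1r)\notin\mathcal R .
\end{equation}
Replacing $r$ by $rp_0r$ changes neither of these $\mathcal R$-classes.
We may therefore assume that $rp_0r=r$.

Let $N$ be the band generated by $p_0,p_1,r$.
The products $p_ip_j$ form a copy of $\Sq(2)$.
The words involving $r$ form a rectangular band $D$.
These two sets are disjoint, since otherwise $p_0r\gR p_0\gR p_0p_1r$.
Let $K$ be the set of $\mathcal R$-classes of $D$.
The map $d\mapsto(R_d,R_{d^*})$ identifies $N$ with $\Sq(2)[K]$.

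Each member of $K$ contains $r$ or some $p_ip_jr$.
Send the class of $r$ to $\infty$ and the class of $p_ip_jr$ to $j$.
This is well-defined by \eqref{notR}.
Indeed, $p_ip_jr\gR p_kp_lr$ implies $p_0p_jr\gR p_0p_lr$, and so $j=l$; while $r\gR p_ip_jr$ would imply $p_0r\gR p_0p_jr\gR p_0p_1r$.
The map is equivariant and onto, so $W^1$ is an image of $N^1$.

\smallskip
(ii) Let $I=\{0,1,2\}$ and let $c\colon I\times I\to\{0,1\}$ be onto.
Let $\Sq(I)$ act on $K_c=I\sqcup(I\times\{0,1\})$ by
$$(i,j)a=(i,c(j,a)),\qquad (i,j)(k,\epsilon)=(i,\epsilon).$$
Put $B_c=\Sq(I)[K_c]$.
{\em We claim that $B_c^1\in\V$.}

Let $\Sq(I)$ act on $K'=I\sqcup I^3$ by $(i,j)a=(i,j,a)$ and $(i,j)(k,l,a)=(i,l,a)$.
The map fixing $I$ and sending $(i,j,a)$ to $(i,c(j,a))$ makes $B_c$ an image of $B'=\Sq(I)[K']$.
We define three kinds of $*$-homomorphism on $B'$ by giving their effect on $\Sq(I)$ and on $K'$.
\begin{itemize}
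\item To $W$, for each $f\colon I\to\{0,1\}$: send $(i,j)$ to $(f(i),f(j))$, $a$ to $\infty$, and $(i,j,a)$ to $f(j)$.
\item To $\Sq(I)$: fix $(i,j)$ and $a$, and send $(i,j,a)$ to $i$.
\item To $\Sq(I)^1$: send $(i,j)$ to $1$, fix $a$, and send $(i,j,a)$ to $a$.
\end{itemize}
These separate the points of $B'$.
So $(B')^1$ embeds in a finite product of copies of $W^1$ and $\Sq(I)^1$, and the claim follows.

\smallskip
(iii) Let $\theta\colon B_c\to\Sq(I)$ be the $*$-homomorphism which fixes $\Sq(I)$ and is induced on $\Sq(K_c)$ by $a\mapsto a$ and $(i,\epsilon)\mapsto i$.
Let $b\in B_c$ act on $I$ as the constant map whose value is the first coordinate of $\theta(b)$.
Put $A_c=(B_c[I])^1$.
The rules $1\mapsto(1,1)$, $b\mapsto(b,\theta(b))$ and $(k,l)\mapsto(0,(k,l))$ embed $A_c$ in $(B_c^1)^0\times\Sq(I)^1$.
Hence $A_c\in\V$.

\smallskip
(iv) Let $c(j,a)=1$ if $j=a$, and $0$ otherwise.
Let $\phi$ be the transposition $(0\,1)$ of $I$, and put $c'(j,a)=c(\phi j,a)$.
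Extend $\phi$ to $K_c$ by $\phi(i,\epsilon)=(\phi i,\epsilon)$.
Since $c'(\phi j,a)=c(j,a)=c'(j,\phi a)$, we have
$$(i,\phi j)\cdot_{c'}k=(i,j)\cdot_c k,\qquad (\phi j,i)\cdot_{c'}\phi k=\phi\big((j,i)\cdot_c k\big)$$
for all $k\in K_c$, where the subscript indicates the action used.
So applying $\phi$ to the second coordinate in each of the three square bands defines a monoid isomorphism $A_c\to A_{c'}$.

The $\mathcal D$-classes of each monoid form a chain $\{1\}>\Sq(I)>\Sq(K_c)>\Sq(I)$, which any isomorphism preserves.
Denote the projections in the last three classes by $e_i$, $f_k$ and $h_i$.
The $f_a$ with $a\in I$ are exactly the $f_k$ lying below no $e_i$.
The only projection in the bottom class below $e_a$ is $h_a$, and the same is true for $f_a$.
A $*$-isomorphism must therefore apply one and the same permutation of $I$ to the $e_a$ and the $f_a$.
But $e_ie_jf_j\gR f_{(i,c(j,j))}$ in $A_c$, and similarly in $A_{c'}$.
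This $\mathcal R$-class is independent of $j$ in $A_c$.
It depends on $j$ in $A_{c'}$, because $c'(0,0)\neq c'(2,2)$.
Hence $A_c$ and $A_{c'}$ are twins.
\end{proof}

Twins become $*$-isomorphic if we change one of their involutions.
We remove this freedom by enlarging them.

\begin{proposition}\label{rigid}
Let $A\in\V$ be a finite monoid generated by its idempotents.
There are a finite $\widehat A\in\V$ and a surjective $*$-homomorphism $\pi\colon\widehat A\to A$ such that:
\begin{enumerate}
\item $\pi$ induces an equivalence $\CC(\widehat A)\to\CC(A)$, and $\pi^{-1}(1)$ consists of idempotents;
\item every involution $\ddagger$ on the semigroup $\widehat A$ satisfies $\pi(x^\ddagger)=\pi(x)^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $A=\{b_1,\dots,b_n\}$, and let $I=\{0\}\sqcup I_1\sqcup\dots\sqcup I_n$ with $|I_k|=2^k$.
For $a\in A$, let $I(a)$ be the union of $\{0\}$ and those $I_k$ for which $a\notin b_kA$.
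Then $I(ab)\subseteq I(a)$.
By uniqueness of binary expansions, $|I(a)|=|I(b)|$ if and only if $a\gR b$.
Put $i_a=i$ if $i\in I(a)$, and $i_a=0$ otherwise.
Define
\begin{gather*}
\widehat A=\{(i,a,j)\colon a\in A,\ i\in I(a),\ j\in I(a^*)\},\\
(i,a,j)(k,b,l)=(i_{ab},ab,l_{(ab)^*}),\qquad (i,a,j)^*=(j,a^*,i).
\end{gather*}
Since $(i_a)_{ab}=i_{ab}$, the surjection $(a,(i,j))\mapsto(i_a,a,j_{a^*})$ from $A\times\Sq(I)$ preserves both operations.
Thus $\widehat A\in\V$.
Let $\pi$ be the middle coordinate.

(1) For fixed $u,v$, the product $uxv$ is determined by $\pi(uxv)$.
So $\pi$ maps $u\widehat Av$ bijectively onto $\pi(u)A\pi(v)$.
Moreover, $x$ is idempotent whenever $\pi(x)$ is.

(2) It follows that $\pi(x)=\pi(y)$ if and only if $uxv=uyv$ for all $u,v$.
Hence the automorphism $x\mapsto(x^\ddagger)^*$ of $\widehat A$ induces an automorphism $\alpha$ of $A$.
The elements $(i,a,j)$ and $(k,a,l)$ are $\mathcal R$-related exactly when $i=k$, since $(i,a,j)(0,a^*a,l)=(i,a,l)$.
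So $\pi^{-1}(a)$ meets exactly $|I(a)|$ of the $\mathcal R$-classes of $\widehat A$, and dually it meets exactly $|I(a^*)|$ of the $\mathcal L$-classes.
These numbers are preserved by $\alpha$, so $\alpha(a)\mathrel{\mathcal H}a$ for every $a$.
Thus $\alpha$ fixes every idempotent, and is therefore the identity.
\end{proof}

We can now give the classification.

\begin{theorem}\label{main}
For a closed class $\V$ of regular $*$-semigroups, the following are equivalent.
\begin{enumerate}
\item Every member of $\V$ is locally quasi-inverse.
\item Any two Morita equivalent members of $\V$ are linked by an idempotent semiheap.
\item For any two finite Morita equivalent members $S,T$ of $\V$ there is a semiheap $X$ with $XX^*\cong S$ and $X^*X\cong T$ as semigroups, disregarding the involutions.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is Theorem~\ref{one}, and (2)$\Rightarrow$(3) is trivial.

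Suppose that (1) fails.
Some local submonoid at a projection is then a monoid $M\in\V$ that is not quasi-inverse.
By Lemmas~\ref{nonorthodox} and~\ref{orthodox}, $\V$ contains twins $A,A'$.
Let $S=\widehat A$ and $T=\widehat{A'}$, with the maps $\pi$ and $\pi'$ of Proposition~\ref{rigid}.
These are finite Morita equivalent members of $\V$.

If (3) holds, there are involutions on $S$ and $T$, both written $\ddagger$, and a context between the resulting $*$-semigroups.
By Proposition~\ref{rigid}(2), $\pi$ and $\pi'$ carry $\ddagger$ to $*$.
Choose $f_0\in T$ with $\pi'(f_0)=1$, and put $f=f_0f_0^\ddagger$.
Then $f$ is a $\ddagger$-projection, and $\pi'\colon(fTf,\ddagger)\to A'$ is a $*$-isomorphism.

As in the proof of Proposition~\ref{toC}, choose $x=xf$ and $y=yf$ with $[x,y]=f$, and put $e=\langle y,x\rangle$.
The map $t\mapsto\langle yt,x\rangle$ is an isomorphism $fTf\to eSe$.
Hence $\vartheta(t)=\pi\langle yt,x\rangle$ defines an injective homomorphism $fTf\to A$.
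It is bijective because $|A'|=|A|$, and so $\pi(e)=1$.
By Lemma~\ref{rules},
\begin{align*}
\vartheta(t)^*&=\pi\langle xt^\ddagger,y\rangle
=\pi\big(e\langle xt^\ddagger,y\rangle e\big)\\
&=\pi\langle y[x,x]t^\ddagger[y,y],x\rangle
=\vartheta([x,x])\,\vartheta(t^\ddagger)\,\vartheta([y,y]).
\end{align*}
Taking $t=f$ gives $\vartheta([x,x])\vartheta([y,y])=1$.
The identity of $A$ is adjoined, so both factors are $1$.
Thus $\vartheta$ is a $*$-isomorphism, and $A$ and $A'$ are $*$-isomorphic.
This is a contradiction.
\end{proof}

In particular, the two semiheaps of Theorem~\ref{two} cannot in general be replaced by one.

A small example shows the obstruction at work.
Given a graph on a vertex set $V$, put $(i,j)(k,l)=(i,l)$ if $j$ and $k$ are equal or adjacent, and let the product be $0$ otherwise.
With $(i,j)^*=(j,i)$, the set $(V\times V)\cup\{0,1\}$ is a regular $*$-monoid.
The graph can be recovered from the products of its projections.
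Take the complete bipartite graph $K_{3,3}$ and the triangular prism, which are the complements of the graphs underlying $\Gamma$ and $\Gamma'$ in Lemma~\ref{nonorthodox}.
The map $(i,j)\mapsto(i,\phi j)$ shows that the resulting $38$-element monoids are isomorphic, and hence Morita equivalent.
They are not $*$-isomorphic, since only the prism contains a triangle.
The argument of Theorem~\ref{main}, with $\pi$ and $\pi'$ the identity maps, shows that no semiheap links these two $*$-monoids.

\end{document}
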